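# Superlinear gradient growth for the 2D Euler equation from a one-dimensional conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Denisov's theorem that the vorticity gradient of a smooth Euler flow on the torus can grow superlinearly. The initial vorticity is an explicit trigonometric polynomial with two terms. On a line of odd symmetry, $1/\partial_y\omega$ is a conserved density. It flows out of a fixed interval for all time, so its total outflow is finite, and this gives the theorem. No level sets or planar topology are used.

## 1. Introduction

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ consider the Euler equation for a mean-zero vorticity,

$$
\omega_t+u\cdot\nabla\omega=0,\qquad u=(u_1,u_2)=(-\partial_y,\partial_x)\Delta^{-1}\omega, \tag{1}
$$

and put $G(t)=\|\nabla\omega(\cdot,t)\|_\infty$. The main theorem of Denisov [4] states that there is a smooth solution with

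$$
\frac1{T^2}\int_0^T G(t)\,dt\longrightarrow\infty\qquad (T\to\infty). \tag{2}
$$

We prove it in the following stronger form.

**Theorem.** *For every sufficiently large even integer $N$, the solution of* (1) *with initial vorticity*

$$
\omega_0=2\sin x\sin y+\frac2N\cos x\sin Ny
$$

*satisfies $\displaystyle\int_0^\infty\frac{dt}{G(t)}<3$. In particular,* (2) *holds.*

### Previous results

Jeong, Yao and Zhou [5] strengthened (2) to $\int_0^\infty dt/G<\infty$ and proved this for an open set of data, without symmetry. To my knowledge, that is the best infinite-time rate known for smooth data on $\mathbb T^2$.

Faster growth is known in the disc [6], for $C^{1,\alpha}$ vorticity on the torus [10], and for vorticity with unbounded support in the plane [3]. Alazard and Said [1] proved that $G$ is generically unbounded, without a rate.

The two proofs of (2) that I know, [4] and [5], have three parts:

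1. Prove or quote the stability of a steady flow with a saddle point.
2. Modify its vorticity so that level curves with different values cross a box around the saddle.
3. Follow these curves for all time. Show that they keep crossing the box while the area between them drains out, and convert small area into a large gradient.

The proof in [5] also needs a moving frame. One can avoid this by combining the symmetric setting of [4] with the flux lemma of [5], but parts 2 and 3 remain.

### What is new

The proof below removes parts 2 and 3. The datum is given by a formula, and the geometric argument is replaced by integrating the identity

$$
\partial_t\Big(\frac1{\omega_y}\Big)+\partial_x\Big(\frac{u_1}{\omega_y}\Big)=0\qquad\text{on } y=0
$$

over a fixed interval.

This requires a symmetry that preserves a line through the saddle but allows $\omega_y\ne0$ there. Both Denisov's symmetry and the usual odd–odd symmetry force $\nabla\omega=0$ at the saddle. We use instead one reflection and a half-turn about the centre of a cell. Part 1 is proved in full in this class, and costs one application of Cauchy–Schwarz more than in [4].

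Section 3 records two by-products: Denisov's second theorem, on finite-time exponential growth, and superlinear growth from perturbations that are arbitrarily small in any $C^m$ norm. We do not improve the rate in [5] or recover its open set of data.

### Borrowed ideas

Draining a finite quantity through a stable saddle is Denisov's idea. Comparing energy with enstrophy is a classical stability method, which [4] takes from Kiselev and Nazarov. The formulation through $\int dt/G$, and the deduction of (2) from it, are from [5]. Following the vorticity gradient along a wall goes back to Yudovich (see [8, 9]), and [3] does this on a symmetry axis over finite times. The linearised stability of $\sin x\sin y$ in symmetry classes is studied in [2].

### Standard facts

We normalise the area of $\mathbb T^2$ to be $1$ and use two textbook facts (see [7]).

**(A)** Smooth mean-zero data give a unique global smooth solution of (1). The vorticity is transported by an area-preserving flow. All norms $\|\omega\|_p$ are conserved, as is the energy $\|u\|_2^2=\sum_{k\neq0}|k|^{-2}|\hat\omega(k)|^2$.

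**(B)** The kernel of $\nabla\Delta^{-1}$ is $O(1/|z|)$. By Hölder's inequality, for $2<p<\infty$ and mean-zero $f$,

$$
\|\nabla\Delta^{-1}f\|_\infty\le C_p\|f\|_p\le C_p\|f\|_2^{2/p}\|f\|_\infty^{1-2/p}.
$$

## 2. Proof of the theorem

Put $\phi=2\sin x\sin y$ and $\delta=1/N\le 1/4$. Then $\omega_0=\phi+2\delta\cos x\sin Ny$ is a sum of two orthogonal terms, with $L^2$ norms $1$ and $\delta$.

### Step 1. Symmetry

The functions $-\omega(x,-y,t)$ and $\omega(\pi-x,\pi-y,t)$ also solve (1). Since $N$ is even, both have initial value $\omega_0$, so both equal $\omega$.

In particular, $\omega$ and $u_2$ are odd in $y$, and so vanish on the lines $y=0$ and $y=\pi$. The strip $S=\{0<y<\pi\}$ is therefore invariant under the flow, and

$$
\int_S\omega=\int_S\omega_0=0. \tag{3}
$$

### Step 2. The solution stays close to $\phi$

The Fourier modes with $|k|^2<4$ that are odd in $y$ are spanned by $\sin x\sin y$, $\sin y$ and $\cos x\sin y$. The last changes sign under $(x,y)\mapsto(\pi-x,\pi-y)$, so it is absent from $\omega$. Hence there is an orthogonal decomposition

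$$
\omega=b(t)\,\phi+s+r,\qquad s=c_1(t)\sin y,
$$

where $r$ contains only frequencies with $|k|^2\ge4$.

Write the $x$-average of $\omega$ as $\sum_{n\ge1}c_n\sin ny$. Then (3) says that $c_1=-(c_3/3+c_5/5+\cdots)$. Since $3^{-2}+5^{-2}+\cdots=\pi^2/8-1<1/4$, Cauchy–Schwarz gives

$$
\|s\|_2^2=\tfrac12c_1^2\le\tfrac18\sum_{n\ge3}c_n^2\le\tfrac14\|r\|_2^2 .
$$

The quantity

$$
\|\omega\|_2^2-2\|u\|_2^2=\sum_{k\ne0}\Big(1-\frac2{|k|^2}\Big)|\hat\omega(k)|^2
$$

is conserved. The mode $\phi$ does not contribute to it, so its initial value is at most $\delta^2$. Thus, at all times,

$$
\delta^2\ge\tfrac12\|r\|_2^2-\|s\|_2^2\ge\tfrac14\|r\|_2^2,\qquad\text{and so}\qquad \|s+r\|_2^2\le5\delta^2 .
$$

Conservation of $\|\omega\|_2$ gives $b^2+\|s+r\|_2^2=1+\delta^2$, so $|b^2-1|\le4\delta^2\le\delta$. As $b$ is continuous and $b(0)=1$, it stays positive, and $|b-1|\le\delta$. Therefore

$$
\|\omega-\phi\|_2\le3\delta,\qquad \|\omega-\phi\|_\infty\le\|\omega_0\|_\infty+2\le5. \tag{4}
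$$

The velocity of $\phi$ is $(\sin x\cos y,\,-\cos x\sin y)$. Put $v(x,t)=u_1(x,0,t)$. By (4) and (B) with $p=4$,

$$
|v(x,t)-\sin x|\le C\sqrt\delta\qquad\text{for all }x\text{ and }t, \tag{5}
$$

with an absolute constant $C$. Take $N$ so large that $C\sqrt\delta\le1/4$. Then, for all $t$,

$$
v(\pi/6,t)\ge\tfrac14,\qquad v(-\pi/6,t)\le-\tfrac14. \tag{6}
$$

### Step 3. The conservation law

Put $q(x,t)=\omega_y(x,0,t)$. Differentiate (1) in $y$ and set $y=0$. On this line $u_2=\omega_x=0$ and $\partial_yu_2=-v_x$, so

$$
q_t+vq_x=v_xq. \tag{7}
$$

Thus $q$ keeps its sign along each trajectory of $\dot x=v(x,t)$. On $I=[-\pi/6,\pi/6]$ we have

$$
q(x,0)=2\sin x+2\cos x\ge\sqrt3-1,
$$

and by (6) no trajectory enters $I$ from outside. Hence $0<q(x,t)\le G(t)$ for all $x\in I$ and $t\ge0$.

Dividing (7) by $-q^2$ gives $(1/q)_t+(v/q)_x=0$ on $I$. By (6),

$$
\frac d{dt}\int_I\frac{dx}{q}
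=-\frac{v(\pi/6,t)}{q(\pi/6,t)}+\frac{v(-\pi/6,t)}{q(-\pi/6,t)}
\le-\frac1{2G(t)} .
$$

Since $\int_I dx/q$ stays positive,

$$
\int_0^\infty\frac{dt}{G(t)}\le2\int_I\frac{dx}{q(x,0)}\le\frac{2\pi}{3(\sqrt3-1)}<3 .
$$

Finally, Cauchy–Schwarz on $[T/2,T]$ gives

$$
\frac1{T^2}\int_0^TG\,dt\ \ge\ \frac14\Big(\int_{T/2}^T\frac{dt}{G}\Big)^{-1}\longrightarrow\infty ,
$$

because the tails of a convergent integral tend to zero. This is (2). ∎

## 3. Two by-products

Neither result in this section is needed for the theorem.

Denisov's second theorem [4] states that for each $T>0$ there is a smooth solution with $G(0)\le10$ and $G(t)>0.1\,e^{T/2}$ for some $t<T$. It follows from the next statement with $\tau=T/2$.

**Proposition 1.** *Fix $\tau>0$. For all sufficiently large even $N$, the solution in the theorem satisfies $G(0)\le4$ and $G(\tau)>e^{\tau}$.*

*Proof.* The gradient of each term of $\omega_0$ has length at most $2$, so $G(0)\le4$.

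Let $X(a,t)$ and $Y(a,t)$ be the flows on $\mathbb R$ of $v$ and of $\sin x$. Since $Y_a(0,\tau)=e^\tau$, we can fix $h\in(0,\pi/2)$ with

$$
Y(h,\tau)-Y(0,\tau)>\tfrac12he^\tau .
$$

By (5) and Gronwall's inequality, $|X(a,\tau)-Y(a,\tau)|\le CN^{-1/2}e^\tau$. For large $N$, the displayed inequality therefore also holds for $X$. By the mean value theorem, $X_a(a,\tau)>e^\tau/2$ for some $a\in(0,h)$. At this point $q(a,0)=2\sin a+2\cos a\ge2$.

By (7), $q(X(a,t),t)$ solves the linear equation $\dot f=v_x(X(a,t),t)f$. So does $X_a(a,t)$, with initial value $1$. Hence

$$
G(\tau)\ge q(X(a,\tau),\tau)=q(a,0)\,X_a(a,\tau)>e^\tau. \qquad ∎
$$

The perturbations constructed in [4, 5] are small in $L^2$ and have amplitude of order one. Ours can be small in any $C^m$.

**Proposition 2.** *Fix an integer $m\ge1$. For all sufficiently large even $N$, the solution with initial vorticity*

$$
\omega_0=\phi+2N^{-m-1}\cos x\sin Ny
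$$

*satisfies $\int_0^\infty dt/G<\infty$, and hence* (2)*. Here $\|\omega_0-\phi\|_{C^m}=O(1/N)$.*

*Proof.* Steps 1 and 2 did not use the relation between $\delta$ and $N$, so (4) holds with $\delta=N^{-m-1}$. Applying (B) with a fixed $p\in(2,2+2/m)$ gives

$$
\sup_{x,t}|v(x,t)-\sin x|=O(\delta^{2/p})=o(N^{-m}).
$$

Define $\ell\in(0,\pi/6)$ by $\sin\ell=N^{-m}/2$. For large $N$ we then have $\pm v(\pm\ell,t)\ge N^{-m}/4$ for all $t$. On $I=[-\ell,\ell]$,

$$
q(x,0)=2\sin x+2N^{-m}\cos x\ge(\sqrt3-1)N^{-m}>0 .
$$

Step 3, applied on this interval, gives

$$
\int_0^\infty \frac{dt}{G(t)}\le2N^m\int_I\frac{dx}{q(x,0)}<\infty. \qquad ∎
$$
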